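\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fr}{\mathfrak f}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A power-saving Manin--Peyre asymptotic for the threefold\\
$x_0y_0^2+x_1y_1^2+x_2y_2^2=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_U(B)$ count the rational points of anticanonical height at most $B$,
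with nonzero coordinates, on the Fano threefold
$x_0y_0^2+x_1y_1^2+x_2y_2^2=0$ in $\PP^2\times\PP^2$. Zhao recently proved that
$N_U(B)\sim c_{\rm P}B\log B$. We prove that
$N_U(B)=c_{\rm P}B\log B+c_1B+O(B^{1-\delta})$ for some $\delta>0$.
We also obtain a secondary term and a power saving in the theorem of Browning,
Munshi and Wang on the cubic fourfold with the same equation. The new ingredient
is an asymptotic formula in the range $|x|\approx|y|$, which we reduce to
counting point--line incidences over finite fields.
\end{abstract}

\section{Introduction}

Put $F(x,y)=x_0y_0^2+x_1y_1^2+x_2y_2^2$. Let $|\cdot|$ be the sup-norm, and let
$\cP$ be the set of primitive vectors in $\Z^3$ with no zero coordinate. Let $U$
be the complement of the coordinate hyperplanes in the smooth Fano threefold
$\{F=0\}\subset\PP^2\times\PP^2$. Its anticanonical counting function is
\[
N_U(B)=\tfrac14\,\#\{(x,y)\in\cP^2:F(x,y)=0,\ |x|^2|y|\le B\}.
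\]

\subsection*{Previous results}
Le Boudec \cite[Theorem 1]{LB} proved that $N_U(B)\asymp B\log B$. In particular
\begin{equation}\label{eq:LB}
N_U(B)\ll B\log 2B\qquad(B\ge1).
\end{equation}
The best result known to us is that of Zhao \cite[Theorem 1.1]{Zhao}, who proved
the Manin--Peyre conjecture in the form
\[
N_U(B)=c_{\rm P}B\log B+o(B\log B),\qquad
c_{\rm P}=\frac{12\pi-14}{\zeta(2)\zeta(3)},
\]
where $c_{\rm P}$ is Peyre's constant.

The same equation defines a cubic fourfold in $\PP^5$. For a weight $W$ with
compact support in $\{(x,y)\in\R^6:y_0y_1y_2\ne0\}$, put
\[
N_W(T)=\sum_{\substack{x,y\in\Z^3\\F(x,y)=0}}W(x/T,y/T),\qquad
\sigma_\infty=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_{|F|\le\epsilon}W\,dx\,dy.
\]
For smooth $W\ge0$, Browning, Munshi and Wang \cite[Theorem 1.1]{BMW} proved by
the circle method that
$N_W(T)=\zeta(3)^{-1}\sigma_\infty T^3\log T+O(T^3(\log T)^\eps)$.

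\subsection*{New results}
For $y\in\R^3\setminus\{0\}$ let $\Pi_y=\{x\in\R^3:F(x,y)=0\}$, and let $\nu_y$
be Euclidean area on $\Pi_y$ divided by $(y_0^4+y_1^4+y_2^4)^{1/2}$. Put
$J(y)=\nu_y(\Pi_y\cap[-1,1]^3)$. For $x\in\cP$ let $C_x(Y)$ be the number of
primitive $y\in\Z^3$ with $F(x,y)=0$ and $|y|\le Y$. Put
$\kappa_x=\lim_{Y\to\infty}C_x(Y)/Y$; the limit exists by Lemma \ref{lem:conic}.
Define
\[
\cJ(Y)=\frac1{\zeta(2)}\sum_{y\in\cP,\ |y|\le Y}J(y),\qquad
\cK(X)=\sum_{x\in\cP,\ |x|\le X}\kappa_x,\qquad c=4c_{\rm P}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for $B\ge1$,
\[
N_U(B)=c_{\rm P}B\log B+c_1B+O(B^{1-\delta}),
\]
where
\[
c_1=c_{\rm P}+\frac14\int_1^\infty\frac{\cJ(t)-ct}{t^2}\,dt
+\frac12\int_1^\infty\frac{\cK(t)-ct^2}{t^3}\,dt .
\]
Both integrals converge absolutely.
\end{theorem}

This is the refined Manin--Peyre conjecture (see \cite[Conjecture 1.2]{BD}) for
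this threefold and height. It shows that the height zeta function of $U$
continues meromorphically to $\Re s>1-\delta$, with a double pole at $s=1$ as its
only singularity. We deduce it from a uniform estimate for
\[
M(X,Y)=\#\{(x,y)\in\cP^2:F(x,y)=0,\ |x|\le X,\ |y|\le Y\}.
\]

\begin{theorem}\label{thm:box}
There is an absolute constant $\delta>0$ such that, for all $X,Y\ge1$,
\[
M(X,Y)=\begin{cases}
X^2\cJ(Y)+O(X^{2-\delta}Y)&\text{if }Y\le X,\\
Y\cK(X)+O(X^2Y^{1-\delta})&\text{if }X\le Y.
\end{cases}
\]
Moreover $\cJ(Y)=cY+O(\log2Y)$ and $\cK(X)=cX^2+O(X^{2-\delta})$. In particular
\[
M(X,Y)=cX^2Y\bigl(1+O(\min(X,Y)^{-\delta})\bigr).
\]
\end{theorem}

The estimate for $\cJ$, and the relation $\cK(X)\sim cX^2$, are in \cite{Zhao}.

\begin{theorem}\label{thm:cubic}
There is an absolute constant $\delta>0$ with the following property. If
$W:\R^6\to\R$ is Lipschitz with compact support in $\{y_0y_1y_2\ne0\}$, then there
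is a constant $c_W$ such that
\[
N_W(T)=\frac{\sigma_\infty}{\zeta(3)}T^3\log T+c_WT^3+O_W(T^{3-\delta})
\qquad(T\ge2).
\]
\end{theorem}

The exponents $\delta$ are effective but small, and we do not compute them.

\subsection*{The method}
Fixing $y$ and counting lattice points saves a power when $|x|\ge|y|^{1+\gamma}$.
Fixing $x$ and counting on a conic saves a power when $|y|\ge|x|^{1+\gamma}$.
When $|x|\asymp|y|\asymp T$, the fibres of either projection contain $O(1)$
points on average, and both methods fail. For $T=B^{1/3}$ this range contributes
$\asymp B$ points. So an upper bound for it suffices for the leading term, but
not for the secondary term.

To treat this range, we pass an auxiliary line $dy_0=l_1y_1+l_2y_2$ through $y$.
Its coefficients have size about $T^{1/2}$, and $d$ is prime. In suitable
coordinates the equation $F=0$ becomes a congruence modulo $d^2$, which says that
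a point lies on a line in one of $(d+1)^2$ copies of $\FF_d^2$. We show that the
points and the lines occur with small multiplicity. The standard incidence bound
then saves a factor of about $d^{1/2}$. The estimate for $\cK$ comes as a
by-product, with no need to average a singular series.

Several ingredients are borrowed. Section \ref{sec:lattice} follows
\cite[\S4]{Zhao}. The description of a conic by lattices in Section
\ref{sec:conic} is in the spirit of Sofos \cite{Sofos} and Heath-Brown \cite{HB}.
Slicing by hyperplanes of small height is a familiar way to obtain upper bounds,
as in \cite{HB97,BV}. We obtain an asymptotic from it by using an overlapping
cover, as in Jutila's circle method \cite{Jutila}. The incidence bound is the one
in Vinh \cite{Vinh}, and our form of the hyperbola method resembles that of Blomer
and Br\"udern \cite{BB}. Apart from textbook facts, the proofs use only
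\eqref{eq:LB} and the elementary evaluations \eqref{eq:J} below.

\section{Lattices}\label{sec:lattice}

Let $\Lambda$ be a lattice in a real plane, and let $\nu_\Lambda$ be the Haar
measure for which $\Lambda$ has covolume $1$. For a bounded Borel function $f$ of
compact support on the plane, put
\[
\cD(\Lambda,f)=\sum_{z\text{ primitive in }\Lambda}f(z)
-\frac1{\zeta(2)}\int f\,d\nu_\Lambda .
\]
Let $V(f)$ be the supremum of the total variations of the restrictions of $f$ to
lines. Both $\cD$ and $V$ are invariant under linear isomorphisms.

\begin{lemma}\label{lem:lat}
Let $\mathcal C$ be a symmetric convex body containing the support of $f$. Let
$\lambda$ be the first minimum of $\Lambda$ with respect to $\mathcal C$.
\begin{enumerate}
\item[(i)] $\mathcal C$ contains $O(1+\nu_\Lambda(\mathcal C))$ primitive vectors of
$\Lambda$.
\item[(ii)] $\sum_{z\in\Lambda\setminus\{0\}}f(z)-\int f\,d\nu_\Lambda
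\ll V(f)\min(\lambda^{-1},\lambda^{-2})$.
\item[(iii)] $\cD(\Lambda,f)\ll V(f)\lambda^{-1}\log(2+\lambda^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $\mathcal C$. A reduced basis $e_1,e_2$,
with norms $\lambda=\lambda_1\le\lambda_2$, satisfies
$\|n_1e_1+n_2e_2\|\asymp\lambda_1|n_1|+\lambda_2|n_2|$ for real $n_1,n_2$. Hence
$\nu_\Lambda(\mathcal C)\asymp(\lambda_1\lambda_2)^{-1}$. If $\lambda_2$ exceeds a
suitable constant, the only primitive vectors that can lie in $\mathcal C$ are
$\pm e_1$. Otherwise $\mathcal C$ contains $O((\lambda_1\lambda_2)^{-1})$ lattice
points. This proves (i).

If $\lambda>1$, the sum in (ii) vanishes and the integral is $O(V(f)\lambda^{-2})$.
If $\lambda\le1$, replace the sum over $n_1$ by an integral, and then do the same
for $n_2$. The errors are $O(V(f)(1+\lambda_2^{-1}))$ and $O(V(f)\lambda_1^{-1})$.
This proves (ii). Part (iii) follows by M\"obius inversion, on applying (ii) to
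the lattices $k\Lambda$.
\end{proof}

For primitive $y$ put $\Lambda_y=\Pi_y\cap\Z^3$. Then $\nu_{\Lambda_y}=\nu_y$, and
a vector is primitive in $\Lambda_y$ exactly when it is primitive in $\Z^3$. By
Lemma \ref{lem:lat}(i),
\begin{equation}\label{eq:triv}
\#\{x\in\Lambda_y\text{ primitive}:|x|\le X\}\ll1+X^2/|y|^2 .
\end{equation}

Suppose that $y\in\Z^3$ has no zero coordinate, and that $x\ne0$ is an integer
solution of $F(x,y)=0$ with $x_2=0$. Then, uniquely,
\begin{equation}\label{eq:zero}
x=k(a^2,-b^2,0),\quad y=(nb,na,r),\qquad a>0,\quad\gcd(a,b)=1,\quad bknr\ne0 .
\end{equation}

\begin{lemma}\label{lem:low}
Let $X,Y\ge1$.
\begin{enumerate}
\item[(i)] There are $O(X^{1/2}Y^2)$ solutions of $F(x,y)=0$ with $|x|\le X$,
$|y|\le Y$, $y\in\cP$, and $x$ primitive with a zero coordinate.
\item[(ii)] If $f_y:\Pi_y\to\R$ is supported in $|x|\le X$ and $V(f_y)\ll1$, then
\[
\sum_{y\in\cP,\ |y|\le Y}|\cD(\Lambda_y,f_y)|\ll XY^2\log2X\log2Y .
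\]
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{eq:zero} we have $k=\pm1$. For each $\rho\le X^{1/2}$ there are $O(\rho)$
pairs $(a,b)$ with $\max(a,|b|)=\rho$, and then $O(Y^2/\rho)$ pairs $(n,r)$. This
gives (i).

Let $\lambda(y)$ be the least sup-norm of a nonzero vector of $\Lambda_y$. By
Minkowski's theorem, $1\le\lambda(y)\ll Y$. For $1\le Z\ll Y$, part (i) and
\eqref{eq:LB} show that $\lambda(y)\le Z$ for $O(Z^2Y\log2Y+Z^{1/2}Y^2)$ of our
vectors $y$. Summing over dyadic $Z$ gives $\sum_y\lambda(y)^{-1}\ll Y^2\log2Y$.
Now apply Lemma \ref{lem:lat}(iii).
\end{proof}

Taking $f_y$ to be the indicator function of $|x|\le X$, we obtain
\begin{equation}\label{eq:A}
M(X,Y)=X^2\cJ(Y)+O_\eps(X^{1+\eps}Y^2)\qquad(1\le Y\le X).
\end{equation}

Let $A\ge A'\ge A''$ be the numbers $y_i^2$. Direct integration
\cite[Proposition 3.2 and its proof]{Zhao} gives
\begin{equation}\label{eq:J}
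J(y)=\frac1A\Bigl(4-\frac{\max(0,A'+A''-A)^2}{A'A''}\Bigr),\qquad
I:=\int_{[-1,1]^3}J(y)\,dy=48\pi-56,
\end{equation}
where the inner fraction is $0$ if $A''=0$. Thus $c=I/(\zeta(2)\zeta(3))$. Where
this fraction is nonzero, we have $A'>A/2$ and $A'+A''-A\le A''$. It follows that
$J$ is locally Lipschitz away from $0$. It is homogeneous of degree $-2$, so
$J\ll|y|^{-2}$ and $\nabla J\ll|y|^{-3}$. The sum of $J(y)$ over
$y\in(\Z\setminus\{0\})^3$ with $|y|\le Y$ is therefore $IY+O(\log2Y)$. M\"obius
inversion gives
\begin{equation}\label{eq:cJ}
\cJ(Y)=cY+O(\log2Y).
\end{equation}

\section{Conics}\label{sec:conic}

If $F(x,\cdot)$ has no nonzero integer zero, then $C_x(Y)=\kappa_x=0$. Otherwise
let $h_x$ be the least sup-norm of such a zero.

\begin{lemma}\label{lem:conic}
Let $x\in\cP$ with $|x|\le X$, and suppose that $F(x,\cdot)$ has a nonzero integer
zero. Then, for a constant $\kappa_x$ and all $Y\ge1$,
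\[
C_x(Y)=\kappa_xY+O_\eps\bigl((XY)^\eps(Y/h_x)^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Parametrisation.} Write $q=F(x,\cdot)$. Extend a primitive zero $e_1$ to a
basis $e_1,e_2,e_3$ of $\Z^3$, with $e_2$ orthogonal to $e_1$ for $q$. Then
\[
q(t_1e_1+t_2e_2+t_3e_3)=2a_0t_1t_3+a_1t_2^2+2a_2t_2t_3+a_3t_3^2,\qquad
-a_0^2a_1=x_0x_1x_2,
\]
with $a_i\in\Z$. The triple of integral binary quadratic forms
\[
\phi(u)=(\phi_0,\phi_1,\phi_2)
=-(a_1u_1^2+2a_2u_1u_2+a_3u_2^2)e_1+2a_0u_1u_2e_2+2a_0u_2^2e_3
\]
gives an isomorphism from $\PP^1$ to the conic $q=0$. Its coefficient matrix has
determinant $\pm D_x$, where $D_x=4|x_0x_1x_2|$. So $\gcd\phi(u)$ divides $D_x$ for
primitive $u$. Writing $g=\gcd\phi(u)$, we find that
\begin{equation}\label{eq:Cx}
C_x(Y)=\sum_{ge\mid D_x}\mu(e)\,
\#\{u\in\Z^2\text{ primitive}:ge\mid\phi(u),\ |\phi(u)|\le gY\}.
\end{equation}

\emph{The congruence.} Put $k=ge$ and let $p^j\,\|\,k$. For a polynomial $P$ of
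degree at most $2$, the set $\{t\in\Z_p:p^j\mid P(t)\}$ is a union of at most two
residue classes to moduli dividing $p^j$; to see this, factor $P$ over
$\overline\Q_p$. Any two such classes are nested or disjoint. Apply this to the
$\phi_i$ on the charts $\{(1:t):t\in\Z_p\}$ and $\{(t:1):t\in p\Z_p\}$. If the
whole first chart consists of solutions and $p$ is odd, then $p^j\mid\phi$
identically. If this happens for $p=2$, split the chart into its two classes
modulo $2$. Thus the set of solutions of $p^j\mid\phi(u)$ in $\PP^1(\Z_p)$ is a
disjoint union of $O(1)$ fibres of maps $\PP^1(\Z_p)\to\PP^1(\Z/p^i\Z)$ with
$0\le i\le j$.

By the Chinese remainder theorem, the primitive $u$ with $k\mid\phi(u)$ fall into
$O_\eps(X^\eps)$ disjoint sets. Each consists of the primitive vectors of $\Z^2$
in a lattice $\Lambda=\Z u'+r\Z u''$, where $r\mid k$ and $u',u''$ is a basis of
$\Z^2$. As $k$ divides $\phi(u')$ and $\phi(u'\pm ru'')$, it divides $2\phi(u)$ for
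every $u\in\Lambda$. So $2\phi(u)/k$ is an integer zero of $q$, and
\begin{equation}\label{eq:min}
|\phi(u)|\ge gh_x/2\qquad(0\ne u\in\Lambda).
\end{equation}

\emph{The region.} By symmetry assume that $x_0\ge x_1>0>x_2$. Since
$|x_2|\phi_2^2=x_0\phi_0^2+x_1\phi_1^2$, the form
$Q=(1+\sqrt{|x_2|/x_0})\,|\phi_2|$ is positive definite, and
\[
|\phi|\asymp Q+|\phi_1|,\qquad|\phi_1|\le X^{1/2}Q .
\]
The conic meets $y_1=0$ in real points, so $\phi_1=L_1L_2$ with real linear forms
$L_i$. We may scale these so that $L_i^2\ll X^{1/2}Q$.

Cut the region $\{|\phi|\le1\}$ into the piece $|L_1|\le1/X$, for which we put
$t=1/X$, and the pieces $t<|L_1|\le2t$ with $t=2^i/X\ll X$, $i\ge0$. There are
$O(\log2X)$ pieces $\mathcal R$, and each meets every line in $O(1)$ intervals.
Each lies in a symmetric convex body
\[
\mathcal C=\{Q\ll1,\ |L_1|\le2t,\ |L_2|\ll1/t\}
\]
on which $|\phi|\ll1$. By \eqref{eq:min}, the first minimum of $\Lambda$ with
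respect to $\sqrt{gY}\,\mathcal C$ is $\gg(h_x/Y)^{1/2}$.

\emph{The count.} Detect primitivity in $\Z^2$ by M\"obius inversion. For
squarefree $n$ we have $\Lambda\cap n\Z^2\subset\frac n{\gcd(n,r)}\Lambda$. So, by
Lemma \ref{lem:lat}(ii), the number of primitive vectors of $\Z^2$ in
$\Lambda\cap\sqrt{gY}\,\mathcal R$ is
\[
gY\operatorname{area}(\mathcal R)\sum_{n\ge1}\frac{\mu(n)}{\det(\Lambda\cap n\Z^2)}
+O_\eps\bigl(r^\eps(Y/h_x)^{1/2}\log2Y\bigr).
\]
The main term is a constant multiple of $Y$. Now sum over $\mathcal R$, $\Lambda$,
$g$ and $e$ in \eqref{eq:Cx}.
\end{proof}

Separate the cases $h_x>X$ and $h_x\le X$, and use \eqref{eq:triv}. Summing over
those $x\in\cP$ for which $h_x$ is defined, we get
\[
\sum_{|x|\le X}h_x^{-1/2}\ll X^{5/2}+\sum_{0<|y|\le X}|y|^{-1/2}\frac{X^2}{|y|^2}
\ll X^{5/2}.
\]
Each conic has $O(1)$ points with a zero coordinate. Hence
\begin{equation}\label{eq:B}
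M(X,Y)=Y\cK(X)+O_\eps(X^{5/2}Y^{1/2+\eps})\qquad(1\le X\le Y).
\end{equation}

\section{An incidence estimate}\label{sec:inc}

A \emph{frame} is a tuple $\fr=(l_1,l_2,a,b)$, with $l_1,l_2\in\Z$ and
$a,b\in\Z^2$, such that
\[
a_1b_2-a_2b_1=2l_1l_2\ne0 .
\]
We regard $a$ and $b$ as linear forms on $\Z^2$, and put
\[
\xi=l_1a+l_2b,\qquad\eta=l_1a-l_2b .
\]
Let $d$ be an odd prime and let $G\ge1$. We call $\fr$ \emph{$(d,G)$-admissible}
if its six entries have absolute value at most $Gd$, and
\[
d\nmid l_1l_2,\qquad|l_1|,|l_2|\ge d/G,\qquad
\gcd(a_1,a_2,l_2)\le G,\qquad\gcd(b_1,b_2,l_1)\le G .
\]
In that case $\det(\xi,\eta)=-4l_1^2l_2^2$ is a unit modulo $d$. For primitive
$u,w\in\Z^2$ put
\[
\Delta_{d,\fr}(u,w)=\one_{d\mid\xi(u)}\one_{d\mid\eta(w)}
\Bigl(\one_{d^2\mid\xi(u)\xi(w)+\eta(u)\eta(w)}-\frac1d\Bigr).
\]

\begin{proposition}\label{prop:inc}
Let $\theta(u,w)$ be complex numbers of modulus at most $1$, indexed by the
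primitive $u,w\in\Z^2$ with $|u|,|w|\le Gd$. Then
\[
\sum_{\fr\ (d,G)\text{-admissible}}\ \Bigl|\sum_{u,w}\theta(u,w)\Delta_{d,\fr}(u,w)\Bigr|
\ll G^{22}d^{9/2}.
\]
\end{proposition}

The trivial bound is of size about $d^5$.

We first interpret $\Delta_{d,\fr}$. Call each of the $(d+1)^2$ fibres of
$\PP^1(\Z/d^2\Z)^2\to\PP^1(\FF_d)^2$ a \emph{plane}. For an admissible frame $\fr$,
the conditions $d\mid\xi(u)$ and $d\mid\eta(w)$ define a plane. On it $\eta(u)$ and
$\xi(w)$ are units, and the congruences
\[
\xi(u)\equiv d\sigma\,\eta(u),\qquad\eta(w)\equiv d\tau\,\xi(w)\pmod{d^2}
\]
define coordinates $(\sigma,\tau)$ that identify the plane with $\FF_d^2$. The
condition $d^2\mid\xi(u)\xi(w)+\eta(u)\eta(w)$ cuts out the line
$\mathcal L(\fr)=\{\sigma+\tau=0\}$.

Suppose that another admissible frame $\tilde\fr$ gives the same plane. Then
\begin{equation}\label{eq:change}
\tilde\xi\equiv\alpha\xi+d\beta\eta,\qquad
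\tilde\eta\equiv d\beta'\xi+\alpha'\eta\pmod{d^2},
\end{equation}
with units $\alpha,\alpha'$. Its coordinates are
\begin{equation}\label{eq:coord}
\tilde\sigma=(\alpha\sigma+\beta)/\alpha',\qquad
\tilde\tau=(\alpha'\tau+\beta')/\alpha .
\end{equation}
This change is affine, so the notion of a line does not depend on the frame.

\begin{lemma}\label{lem:mult}
Each line equals $\mathcal L(\fr)$ for $O(G^{18})$ frames $\fr$ that are
$(d,G)$-admissible.
\end{lemma}

\begin{proof}
Suppose that $\mathcal L(\tilde\fr)=\mathcal L(\fr)$. By \eqref{eq:coord},
\[
\alpha^2\equiv\alpha'^2,\qquad\alpha\beta+\alpha'\beta'\equiv0\pmod d .
\]
The sign $\alpha'/\alpha\bmod d$ is multiplicative under composition of the changes
\eqref{eq:change}. So the frames with a given line fall into at most two classes,
within each of which this sign is $+1$. Fix $\fr$, and let $\tilde\fr$ run over its
class. Then $\alpha'\equiv\alpha$ and $\beta'\equiv-\beta$ modulo $d$.

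Put $\rho=(\alpha+\alpha')/2$. Adding and subtracting the congruences
\eqref{eq:change} gives
\[
\tilde l_1\tilde a\equiv\rho l_1a+dn\,b,\qquad
\tilde l_2\tilde b\equiv\rho l_2b+dn'a\pmod{d^2}
\]
for some integers $n,n'$. Taking determinants gives
$2(\tilde l_1\tilde l_2)^2\equiv2(\rho l_1l_2)^2\pmod{d^2}$. Hence
$\tilde l_1\tilde l_2\equiv s\rho l_1l_2\pmod{d^2}$ with $s=\pm1$. Put
\begin{align*}
\bA&=(a_1,a_2,l_2),&\bB&=(b_2,-b_1,-2l_1),\\
\tilde\bA&=(\tilde a_1,\tilde a_2,s\tilde l_2),&
\tilde\bB&=(\tilde b_2,-\tilde b_1,-2s\tilde l_1).
\end{align*}
Then $\bA\cdot\bB=0$, and
\[
\tilde l_1\tilde\bA\equiv\rho l_1\bA+dn(b_1,b_2,0),\qquad
\tilde l_2\tilde\bB\equiv\rho l_2\bB+dn'(a_2,-a_1,0)\pmod{d^2}.
\]
Since $(b_1,b_2,0)\cdot\bB=(a_2,-a_1,0)\cdot\bA=0$, we deduce that
\[
d^2\mid\tilde\bA\cdot\bB,\qquad d\mid\tilde\bA\times\bA,\qquad
d^2\mid\tilde\bB\cdot\bA,\qquad d\mid\tilde\bB\times\bB .
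\]

We now count the possible $\tilde\bA$. Let $\bA^*$ and $\bB^*$ be primitive vectors
parallel to $\bA$ and $\bB$. Admissibility gives $|\bA^*|,|\bB^*|\ge d/G^2$.
\begin{itemize}
\item The integer $\tilde\bA\cdot\bB$ is $O(G^2d^2)$ and is divisible by $d^2$. So
it takes $O(G^2)$ values.
\item Fix this value. The difference $\mathbf Z$ of two possible $\tilde\bA$ is then
orthogonal to $\bB$, as is $\bA$. So $\mathbf Z\times\bA$ is parallel to $\bB$, and
is therefore an integer multiple of $d\bB^*$. It has size $O(G^2d^2)$. Hence
$\tilde\bA\times\bA$ takes $O(G^4)$ values.
\item Fix this value too. Then $\mathbf Z$ is an integer multiple of $\bA^*$ of size
$O(Gd)$, which leaves $O(G^3)$ possibilities.
\end{itemize}
Thus there are $O(G^9)$ vectors $\tilde\bA$. In the same way there are $O(G^9)$
vectors $\tilde\bB$. Together with $s$, these determine $\tilde\fr$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inc}]
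For $P\in\PP^1(\Z/d^2\Z)^2$, let $\Theta(P)$ be the sum of $\theta(u,w)$ over the
pairs that reduce to $P$. A point of $\PP^1(\Z/d^2\Z)$ confines a vector to a
lattice of index $d^2$. So $\Theta(P)\ll G^4$ by Lemma \ref{lem:lat}(i).

Fix a plane, and let $\Theta_0$ be $\Theta$ minus its mean on this plane. For a
frame giving this plane, the inner sum in the proposition is
$\sum_{P\in\mathcal L(\fr)}\Theta_0(P)$. Each point lies on $d+1$ lines, and two
distinct points lie on exactly one. Therefore
\[
\sum_{\mathcal L}\Bigl|\sum_{P\in\mathcal L}\Theta_0(P)\Bigr|^2
=d\sum_P|\Theta_0(P)|^2\ll G^8d^3 .
\]
There are $d^2+d$ lines, so Cauchy's inequality gives
$\sum_{\mathcal L}|\sum_{P\in\mathcal L}\Theta_0(P)|\ll G^4d^{5/2}$. Apply Lemma
\ref{lem:mult} and sum over the $(d+1)^2$ planes.
\end{proof}

\section{The balanced range}\label{sec:bal}

An \emph{$H$-weight} is a function $W:\R^3\times\R^3\to[-1,1]$ that is
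$H$-Lipschitz and is supported in $[-H,H]^6$. Given $T\ge2$ and a primitive $y$,
write
\[
\cD_y(W)=\cD\bigl(\Lambda_y,\ x\mapsto W(x/T,y/T)\bigr).
\]
This vanishes for $|y|>HT$, so \eqref{eq:triv} gives
\begin{equation}\label{eq:Dtriv}
\cD_y(W)\ll H^2T^2/|y|^2 .
\end{equation}

\begin{proposition}\label{prop:bal}
There is an absolute constant $\delta_0\in(0,\frac1{10})$ such that, for all
$T\ge2$ and all $T^{\delta_0}$-weights $W$,
\[
\sum_{y\in\cP}\cD_y(W)\ll T^{3-\delta_0}.
\]
\end{proposition}

We deduce this from the following lemma.

\begin{lemma}\label{lem:core}
There is an absolute constant $\delta_1\in(0,1)$ with the following property. Let
$H=T^{\delta_1}$, let $W$ be an $H$-weight supported in $[-H,H]^3\times[1/H,H]^3$,
and let $h\le H$ be a positive integer. Put
\[
\mathcal V=\{v\in\Z^3\cap[T/H,HT]^3:\gcd(v_1,v_2)=\gcd(v_0,h)=1\}.
\]
Then $S:=\sum_{v\in\mathcal V}\cD_v(W)\ll T^3/H$.
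\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:bal}]
Take $\delta_0=\delta_1/20$, $H_0=T^{\delta_0}$ and $P=H_0^5$, so that $H=P^4$. We
may assume that $T$ is large. By \eqref{eq:Dtriv}, the $y$ with
$\min_i|y_i|\le2T/P$ or $\gcd(y_1,y_2)>P$ contribute
$O(H_0^3T^3P^{-1}\log T)=O(T^3/H_0)$, even with absolute values.

We may therefore multiply $W$ by $\psi(y_0)\psi(y_1)\psi(y_2)$, where
$\psi:\R\to[0,1]$ is $P$-Lipschitz, vanishes on $[-1/P,1/P]$ and equals $1$ outside
$[-2/P,2/P]$. We may also fix $h=\gcd(y_1,y_2)\le P$. Since $\Lambda_y$ does not
depend on the signs of the $y_i$, it suffices to treat the positive octant.

Now $y=(v_0,hv_1,hv_2)$ with $\gcd(v_1,v_2)=\gcd(v_0,h)=1$. The map
$x\mapsto(h^2x_0,x_1,x_2)$ is an isomorphism from $\Lambda_v$ onto $\Lambda_y$. In
the new variables the weight is $4P^3$-Lipschitz and is supported in
$[-H,H]^3\times[1/H,H]^3$. By Lemma \ref{lem:core}, the total over $h\le P$ is
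$O(PT^3/H)$, which is satisfactory.
\end{proof}

The rest of this section proves Lemma \ref{lem:core}. We use parameters
\[
H=T^{\delta_1},\qquad R=H^C,\qquad K=R^C,\qquad L=K^C,
\]
where $C\ge2$, and then $\delta_1$, will be chosen at the end. Every exponent
written $O(1)$ is bounded independently of $C$ and $\delta_1$. We assume that
$\delta_1$ is small in terms of $C$, and that $T$ is large. Since $H$ is a fixed
power of $T$, logarithms and divisor functions are absorbed into $H^{O(1)}$.

\subsection*{Step 1: auxiliary lines}
Let $D=\lceil RT^{1/2}\rceil$, and let $\mathcal Q$ be the set of primes in
$(D,2D]$. A \emph{configuration} is a tuple $(v,d,l_1,l_2)$ with $v\in\mathcal V$,
$d\in\mathcal Q$, $l_1,l_2\in\Z$ and
\begin{equation}\label{eq:line}
dv_0=l_1v_1+l_2v_2,\qquad-2D\le l_1<-D .
\end{equation}
Every configuration satisfies
\begin{equation}\label{eq:l2}
D/H^2\le l_2\le4H^2D .
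\end{equation}
A nonzero integer of size at most $D^4$ has at most three prime factors in
$\mathcal Q$. So each tuple $(v_1,v_2,l_1,l_2)$ belongs to $O(1)$ configurations. In
particular there are $\ll R^{O(1)}T^3$ configurations.

Let $\omega(v)$ be the number of configurations with a given $v$. We show that
$\omega(v)$ is usually close to $\omega_0=D\,\#\mathcal Q/v_2$. Fix $v_1,v_2$. Then
$\omega(v)=\Omega(v_0\overline{v_1})$, where $\overline{v_1}$ is the inverse of $v_1$
modulo $v_2$ and
\[
\Omega(t)=\sum_{d\in\mathcal Q}\#\{-2D\le l<-D:l\equiv dt\bmod v_2\}
=\sum_{d\in\mathcal Q}\ \sum_{-v_2/2<n\le v_2/2}\gamma_ne^{2\pi indt/v_2}.
\]
Here $\gamma_0=D/v_2$ and $|\gamma_n|\le\min(D/v_2,1/|n|)$. The terms with $n=0$
give $\omega_0$.

An integer $k$ with $0<|k|\le Dv_2$ has $O(1)$ representations as $nd$, and in each
of them $\gamma_n\ll D/(v_2+|k|)$. Group the $k$ by their class modulo $v_2$. We see
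that every Fourier coefficient of $\Omega-\omega_0$ is $O(Dv_2^{-1}\log T)$. By
Parseval's identity, Cauchy's inequality and $\#\mathcal Q\gg D/\log T$,
\[
\frac1{v_2}\sum_{t\bmod v_2}\Bigl|\frac{\Omega(t)}{\omega_0}-1\Bigr|
\ll\frac{D\log T}{v_2^{1/2}\omega_0}\ll\frac{v_2^{1/2}\log^2T}{D}\ll\frac{H^{O(1)}}R .
\]
As $v_0$ varies, $v_0\overline{v_1}$ meets each class $O(H^2)$ times. Also
$\cD_v(W)\ll H^4$ by \eqref{eq:Dtriv}. So we may insert the factor
$\omega(v)/\omega_0$ into $S$, with an error $O(H^{O(1)}T^3/R)$.

We have $\omega_0^{-1}=\frac{HT}{D\#\mathcal Q}\cdot\frac{v_2}{HT}$. The first factor
is $O(1)$ and does not depend on $v$. We absorb the second by putting
$W_1(x,y)=W(x,y)y_2/H$, which is a $2H$-weight with the same support as $W$. Then
\begin{equation}\label{eq:S1}
S\ll|S_1|+H^{O(1)}T^3/R,\qquad S_1=\sum_{\text{configurations}}\cD_v(W_1).
\end{equation}

\subsection*{Step 2: frames}
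Let $l_1,l_2$ lie in the ranges in \eqref{eq:line} and \eqref{eq:l2}, and put
$m=2l_1l_2$. A primitive vector $\bv=(v_1,v_2)$ determines the lattice
\[
\Gamma=\Z\bv+m\Z^2=\{z\in\Z^2:m\mid v_1z_2-v_2z_1\},
\]
of index $|m|$. Every primitive vector of $\Z^2$ that lies in $\Gamma$ determines
the same lattice.

For each triple $(l_1,l_2,\Gamma)$ of this kind, fix one reduced basis of $\Gamma$.
Write it as the columns of a matrix $E$, ordered so that $\det E=m$. The entries of
$E$ are coprime, because $\Gamma$ contains a primitive vector. If $a,b$ are the rows
of $E$, then $\fr=(l_1,l_2,a,b)$ is a frame. Let $\mathcal F$ be the set of these
frames. There are $\sum_{k\mid m}k$ lattices of index $|m|$, so
$\#\mathcal F\ll R^{O(1)}T^2$.

Writing $\bv=Eu$, we obtain a bijection between configurations and the triples
$(d,\fr,u)\in\mathcal Q\times\mathcal F\times\Z^2$ for which
\begin{equation}\label{eq:v}
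v=\bigl(\xi(u)/d,\ a(u),\ b(u)\bigr)
\end{equation}
lies in $\mathcal V$. Any such $u$ is primitive.

We discard four kinds of pairs $(d,\fr)$, and count the configurations lost.

\smallskip\noindent
(a) \emph{$d\mid l_1l_2$.} Say $d\mid l_1$; the other case is the same. Then
$d\mid l_2v_2$. Up to factors $R^{O(1)}$, there are $T^{1/2}$ choices of $(l_1,d)$,
then $T$ choices of $(l_2,v_2)$, and $T$ choices of $v_1$. We lose
$\ll R^{O(1)}T^{5/2}$ configurations.

\smallskip\noindent
(b) \emph{$\Gamma$ contains a vector $z$ with $0<|z|<T^{1/2}/K$.} There are
$O(H^2T^3/K^2)$ pairs $(z,\bv)$. Since $\bv$ is primitive and longer than $z$, the
integer $v_1z_2-v_2z_1$ is nonzero. It is divisible by $l_1l_2$. By the divisor
bound we lose $\ll H^{O(1)}T^3/K^2$ configurations.

\smallskip\noindent
(c) \emph{$\gcd(a_1,a_2,l_2)>K$ or $\gcd(b_1,b_2,l_1)>K$.} Then $\gcd(v_1,l_2)>K$ or
$\gcd(v_2,l_1)>K$. We lose
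$\ll R^{O(1)}T^3\sum_{k>K}k^{-2}\ll R^{O(1)}T^3/K$ configurations.

\smallskip
For the remaining pairs, the entries of $E$ are $O(|m|K/T^{1/2})$, since the basis
is reduced. So there is a $G=K^{O(1)}$ such that $\fr$ is $(d,G)$-admissible, and
such that $u=E^{-1}\bv$ satisfies $|u|\le Gd$. Each pair has $O(G^2d)$ primitive
vectors $u$ with $|u|\le Gd$ and $d\mid\xi(u)$, by Lemma \ref{lem:lat}(i).

\smallskip\noindent
(d) \emph{None of (a)--(c) holds, but $d\mid\eta(w)$ for some $w\in\Z^2$ with
$0<|w|\le T^{1/8}$.} For each $d$, the line $\mathcal L(\fr)$ then lies in one of
$O(dT^{1/4})$ planes. By Lemma \ref{lem:mult} there are $O(G^{18}d^3T^{1/4})$ such
frames. Summing over $u$ and $d$, we lose
$\ll K^{O(1)}D^5T^{1/4}\ll K^{O(1)}T^{11/4}$ configurations.

\smallskip
Call the surviving pairs $(d,\fr)$ \emph{good}.

\subsection*{Step 3: the equation as a congruence}
Fix a configuration $(d,\fr,u)$ with $(d,\fr)$ good. From \eqref{eq:line},
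$d\nmid l_1l_2$ and $\gcd(v_1,v_2)=1$, we get $d\nmid v_1v_2$. Also $d\mid\xi(u)$ and
$d\nmid\eta(u)$.

For $w\in\R^2$ define $x=x(w)$ by
\begin{equation}\label{eq:x}
x_0=u_1w_2-u_2w_1,\qquad
x_1=\frac{-l_1^2x_0-b(u)b(w)}{d^2},\qquad
x_2=\frac{-l_2^2x_0+a(u)a(w)}{d^2}.
\end{equation}
Put $z=Ew$, so that $mx_0=v_1z_2-v_2z_1$. Then \eqref{eq:x} is equivalent to the
polynomial identity
\begin{equation}\label{eq:fact}
x_0(l_1s+l_2t)^2+d^2x_1s^2+d^2x_2t^2=(v_1t-v_2s)(z_2s+z_1t).
\end{equation}
Setting $(s,t)=\bv$ gives $F(x,v)=0$. The map $w\mapsto x$ is injective by
\eqref{eq:fact}, so it is a linear isomorphism $\R^2\to\Pi_v$.

We determine when $x$ is integral. If $x\in\Z^3$, then $z\in\Z^2$ by
\eqref{eq:fact} and Gauss's lemma. As $m\mid v_1z_2-v_2z_1$, we have $z\in\Gamma$,
and so $w\in\Z^2$. Conversely, let $w\in\Z^2$. Then $x_0$, $d^2x_1$ and $d^2x_2$ are
integers. Since $F(x,v)=0$ and $d\nmid v_2$, the vector $x$ is integral exactly when
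$x_1$ is. Expanding both sides shows that
\[
-4l_2^2d^2x_1=\xi(u)\xi(w)+\eta(u)\eta(w)-2\xi(u)\eta(w).
\]
Recall that $d\mid\xi(u)$ and $d\nmid\eta(u)$. It follows that $w\mapsto x$ is an
isomorphism from $\Gamma_2$ onto $\Lambda_v$, where
\[
\Gamma_1=\{w\in\Z^2:d\mid\eta(w)\},\qquad
\Gamma_2=\{w\in\Gamma_1:d^2\mid\xi(u)\xi(w)+\eta(u)\eta(w)\}.
\]
These lattices have indices $d$ and $d^2$ in $\Z^2$.

Put $f(w)=\Phi_d(\fr;u,w)=W_1(x/T,v/T)$, with $v$ and $x$ given by \eqref{eq:v} and
\eqref{eq:x}. Then $\cD_v(W_1)=\cD(\Gamma_2,f)$ and $V(f)\ll H^2$. On the support of
$f$, \eqref{eq:x} gives $|z|\ll K^{O(1)}T$. After enlarging $G=K^{O(1)}$, we may
therefore assume that $f$ is supported in $|w|\le Gd$. We have $G\le T^{1/8}$, since
$\delta_1$ is small.

A vector of $\Gamma_i$ outside $d\Z^2$ is primitive in $\Gamma_i$ exactly when it is
primitive in $\Z^2$. The box $|w|\le Gd$ contains $O(G^2)$ vectors of $d\Z^2$. None
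of the nonzero ones lies in $\Gamma_2$: if $dw'\in\Gamma_2$ then $w'\in\Gamma_1$, and
we have discarded case (d). For the same reason, the first minimum of $\Gamma_1$
with respect to this box is at least $T^{1/8}/(Gd)$. So Lemma \ref{lem:lat}(iii)
gives $\cD(\Gamma_1,f)\ll K^{O(1)}dT^{-1/8}$.

Since $\nu_{\Gamma_2}=d^{-1}\nu_{\Gamma_1}$, the integrals cancel in
$\cD(\Gamma_2,f)-d^{-1}\cD(\Gamma_1,f)$. We conclude that
\[
\cD_v(W_1)=\sum_{w}\Phi_d(\fr;u,w)\Delta_{d,\fr}(u,w)+O(K^{O(1)}T^{-1/8}).
\]
Here and below, $u$ and $w$ run over the primitive vectors of $\Z^2$ of norm at most
$Gd$.

The support of $W_1$ enforces the size conditions in the definition of
$\mathcal V$. Also $\gcd(v_0,h)=\gcd(\xi(u),h)$, because $d$ is a prime larger than
$h$. Taking account of the configurations lost in Step 2, we obtain
\begin{equation}\label{eq:S2}
S_1=S_2+O\bigl(R^{O(1)}T^3/K+K^{O(1)}T^{23/8}\bigr),
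\end{equation}
where
\[
S_2=\sum_{(d,\fr)\text{ good}}\ \sum_{u,w}
\one_{\gcd(a(u),b(u))=1}\,\one_{\gcd(\xi(u),h)=1}\,
\Phi_d(\fr;u,w)\,\Delta_{d,\fr}(u,w).
\]

\subsection*{Step 4: separation of variables}
There are $\ll R^{O(1)}T^{5/2}$ good pairs. For each good pair and each $u$, Lemma
\ref{lem:lat}(i) gives $\sum_w|\Delta_{d,\fr}(u,w)|\ll G^2$. This sum vanishes unless
$d\mid\xi(u)$. Hence
\begin{equation}\label{eq:mass}
\sum_{(d,\fr)\text{ good}}\ \sum_{u,w}|\Delta_{d,\fr}(u,w)|\ll K^{O(1)}T^3 .
\end{equation}

Write $\one_{\gcd(a(u),b(u))=1}=\sum_{k\mid Eu}\mu(k)$. Since $u$ is primitive,
$k\mid Eu$ implies $k\mid m$, and so $d\nmid k$. The entries of $E$ are coprime, so
the conditions $k\mid Eu$ and $d\mid\xi(u)$ confine $u$ to a lattice of index $dk$.
This leaves $O(1+G^2d/k)$ vectors $u$. By the divisor bound for $m$, the terms with
$k>L$ contribute $O(K^{O(1)}(T^{5/2}+T^3/L))$.

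Now fix $k\le L$. Partition the frames that occur, viewed as points of $\Z^6$,
according to their class modulo $hk$ and into cubes of side $T^{1/2}/L^2$. This gives
$\ll L^{O(1)}$ cells. Within a cell, the conditions $k\mid Eu$ and
$\gcd(\xi(u),h)=1$ depend only on $u$.

By \eqref{eq:v} and \eqref{eq:x}, the vectors $v/T$ and $x/T$ are polynomials in the
entries of $\fr$. In our ranges their partial derivatives are
$O(K^{O(1)}T^{-1/2})$. So $\Phi_d(\fr;u,w)$ changes by $O(K^{O(1)}/L^2)$ when $\fr$ is
replaced by a fixed member of its cell. We make this replacement in $\Phi_d$ only.
By \eqref{eq:mass}, the error, summed over $k\le L$, is $O(K^{O(1)}T^3/L)$.

For fixed $k$, $d$ and cell, the coefficient of $\Delta_{d,\fr}(u,w)$ now has modulus
at most $1$ and is independent of $\fr$. Proposition \ref{prop:inc} bounds the sum
over $\fr,u,w$ by $O(G^{22}d^{9/2})$. Summing over $k$, $d$ and the cells gives
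$O(L^{O(1)}D^{11/2})$. Therefore
\[
S_2\ll K^{O(1)}T^3/L+L^{O(1)}T^{11/4}.
\]

Combine this with \eqref{eq:S1} and \eqref{eq:S2}. There is an absolute $A\ge1$,
independent of $C$ and $\delta_1$, such that
\[
S\ll T^3\Bigl(\frac{H^A}R+\frac{R^A}K+\frac{K^A}L+\frac{L^A}{T^{1/8}}\Bigr).
\]
Take $C=A+1$. Then take $\delta_1$ small enough for the assumptions above to hold,
and for $L^{A+1}\le T^{1/8}$. Each of the four terms is at most $1/H$. This proves
Lemma \ref{lem:core}.\qed

\section{Proofs of Theorems \ref{thm:box} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Put $\gamma=\delta_0/5$. We claim that
\begin{equation}\label{eq:C}
M(X,Y)=cX^2Y+O(X^2Y^{1-\gamma})\qquad(Y^{1-\gamma}\le X\le Y^{1+\gamma}).
\end{equation}
We may assume that $Y$ is large. Take $T=Y$ and $H=Y^{\delta_0}$. The indicator
function of the box $|x|\le X/T$, $|y|\le1$ lies between two $H$-weights with values
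in $[0,1]$, which differ from it only within distance $1/H$ of the boundary. Apply
Proposition \ref{prop:bal} to each of them, and remove the $x$ with a zero coordinate
by Lemma \ref{lem:low}(i). We find that $M(X,Y)$ lies between the two quantities
\[
(X\pm Y/H)^2\cJ(Y\pm Y/H)+O(Y^3/H+X^{1/2}Y^2).
\]
By \eqref{eq:cJ}, both equal $cX^2Y+O(Y^{3-3\gamma})$. This proves \eqref{eq:C}.

Compare \eqref{eq:B} with \eqref{eq:C} at $Y=X^{1+\gamma}$. This gives
\begin{equation}\label{eq:cK}
\cK(X)=cX^2+O(X^{2-\gamma/3}).
\end{equation}
The theorem now follows with $\delta=\gamma/4$. For $X\ge Y^{1+\gamma}$ use
\eqref{eq:A}. For $X\le Y^{1-\gamma}$ use \eqref{eq:B}. In between, use \eqref{eq:C}
together with \eqref{eq:cJ} or \eqref{eq:cK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $B$ is large. Let $T=B^{1/3}$, and let $\delta$ be as in Theorem
\ref{thm:box}. Among the pairs counted by $4N_U(B)$, let $N_1$ count those with
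$|y|\le T$, and let $N_2$ count those with $|x|\le T$. Then
\[
4N_U(B)=N_1+N_2-M(T,T),\qquad M(T,T)=cB+O(BT^{-\delta}).
\]

Put $\epsilon=T^{-\delta/2}$ and $Y_j=T(1+\epsilon)^{-j}$ for $j\ge0$. There are
$O(\epsilon^{-1}\log T)$ indices with $Y_j\ge1$. The contribution to $N_1$ from
$Y_{j+1}<|y|\le Y_j$ lies between the values of $M(X,Y_j)-M(X,Y_{j+1})$ at
$X=(B/Y_j)^{1/2}$ and at $X=(B/Y_{j+1})^{1/2}$. In both cases $X\ge T\ge Y_j$. So
these values are
\[
X^2\bigl(\cJ(Y_j)-\cJ(Y_{j+1})\bigr)+O(BT^{-\delta}).
\]
Here $X^2=(1+O(\epsilon))B/t$ for $Y_{j+1}<t\le Y_j$. Sum over $j$, and treat $N_2$
in the same way, using the other case of Theorem \ref{thm:box}. We get
\[
N_1=B\int_{1^-}^T\frac{d\cJ(t)}t+O(BT^{-\delta/3}),\qquad
N_2=B\int_{1^-}^T\frac{d\cK(t)}{t^2}+O(BT^{-\delta/3}).
\]
Partial summation, \eqref{eq:cJ} and \eqref{eq:cK} give
\begin{align*}
\int_{1^-}^T\frac{d\cJ(t)}t
&=c+c\log T+\int_1^\infty\frac{\cJ(t)-ct}{t^2}\,dt+O(T^{-\delta}),\\
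\int_{1^-}^T\frac{d\cK(t)}{t^2}
&=c+2c\log T+2\int_1^\infty\frac{\cK(t)-ct^2}{t^3}\,dt+O(T^{-\delta}).
\end{align*}
Since $3\log T=\log B$ and $c=4c_{\rm P}$, the theorem follows, with $\delta/9$ in
place of $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:cubic}}

Implied constants may now depend on $W$. We may assume that $|W|\le1$ and that $T$
is large.

\emph{Solutions with $x_0x_1x_2=0$.} The terms with $x=0$ contribute
$T^3\int W(0,y)\,dy+O(T^2)$. In the other terms exactly one $x_i$ vanishes. Up to
permutation they are given by \eqref{eq:zero}, with $\rho=\max(a,|b|)\ll T^{1/2}$.
For fixed $(a,b)$, the sum over $k,n,r$ is
\[
T^3\iiint W(ka^2,-kb^2,0;nb,na,r)\,dk\,dn\,dr+O(T^2/\rho),
\]
and the integral is $O(\rho^{-3})$. There are $O(\rho)$ pairs $(a,b)$ for each
$\rho$. So all these solutions contribute $c'T^3+O(T^{5/2})$, for a constant $c'$.

\emph{The remaining solutions.} Write them as $(kx,ly)$, with $k,l\ge1$ and
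$x,y\in\cP$. Put $\vartheta=\delta_0/3$. By Theorem \ref{thm:box} we have
$M(X,Y)\ll X^2Y$, so the terms with $k>T^\vartheta$ contribute
$O(T^{3-\vartheta}\log T)$. For $k\le T^\vartheta$ we let $x$ run over all primitive
vectors of $\Lambda_y$. By Lemma \ref{lem:low}(i) this costs $O(T^{5/2+\vartheta})$.

Put $j(t)=\int_{\Pi_t}W(x,t)\,d\nu_t(x)$. This function is Lipschitz, has compact
support in $\{t_0t_1t_2\ne0\}$, and satisfies $\int j=\sigma_\infty$. With
$W_{k,l}(x,y)=W(kx,ly)$, the sum over $x$ equals
\[
\frac{l^2}{\zeta(2)k^2}\,j(ly/T)+\cD_y(W_{k,l}).
\]
If $l\le T^\vartheta$, then $W_{k,l}$ is a $T^{\delta_0}$-weight. By Proposition
\ref{prop:bal}, these discrepancies contribute
$O(T^{3+2\vartheta-\delta_0})=O(T^{3-\vartheta})$ in total. By Lemma
\ref{lem:low}(ii), those with $l>T^\vartheta$ contribute
\[
\ll\sum_{k\le T^\vartheta}\ \sum_{l>T^\vartheta}\frac{T^3\log^2T}{kl^2}
\ll T^{3-\vartheta}\log^3T .
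\]
Since $\sum_{k\le T^\vartheta}k^{-2}=\zeta(2)+O(T^{-\vartheta})$, we obtain
\begin{equation}\label{eq:NW}
N_W(T)=c'T^3+\bigl(1+O(T^{-\vartheta})\bigr)\sum_{l\ge1}l^2\,\Sigma(T/l)
+O(T^{3-\vartheta}\log^3T),
\end{equation}
where $\Sigma(Z)=\sum_{y\in\cP}j(y/Z)$.

The function $\Sigma$ vanishes for small $Z$. It is locally Lipschitz, with
$\Sigma'(Z)\ll Z^2$. By M\"obius inversion,
$\Sigma(Z)=\zeta(3)^{-1}\sigma_\infty Z^3+O(Z^2)$. Hence, with $\gamma_0$ denoting
Euler's constant,
\[
\sum_{l\le T^{1/2}}l^2\,\Sigma(T/l)
=\frac{\sigma_\infty}{\zeta(3)}T^3\bigl(\tfrac12\log T+\gamma_0\bigr)+O(T^{5/2}).
\]
The derivative of $l^2\Sigma(T/l)$ with respect to $l$ is $O(T^3/l^2)$. So, for a
constant $c''$,
\begin{align*}
\sum_{l>T^{1/2}}l^2\,\Sigma(T/l)
&=T^3\int_0^{T^{1/2}}\frac{\Sigma(Z)}{Z^4}\,dZ+O(T^{5/2})\\
&=\frac{\sigma_\infty}{2\zeta(3)}T^3\log T+c''T^3+O(T^{5/2}).
\end{align*}
Substituting in \eqref{eq:NW} proves the theorem with $\delta=\vartheta/2$.\qed

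\end{document}
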